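\documentclass[letterpaper,12pt,leqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{npar}{\par\medskip\refstepcounter{theorem}\noindent\textbf{\thetheorem.}\ \ignorespaces}{\par}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\C}{\mathcal{C}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Tensor-Hochschild differential by iterated cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The Hochschild differential of an associative algebra squares to zero for a simple reason. Its terms correspond to erasing one bar in $|x_0|x_1|\cdots|x_r|$, and two bars can be erased in two orders, with opposite signs. If the $x_i$ are arrows of a monoidal category, the two orders may lead to $(x_0\otimes x_1)\otimes x_2$ and to $x_0\otimes(x_1\otimes x_2)$. The Davydov--Yetter complex (\cite{Dav}, \cite{CY}) is not affected, because its cochains are natural transformations. A cochain which also deforms the underlying category can tell the two expressions apart, and the differential needs corrections.

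\begin{npar}
These corrections were found by Pimenov and Toledo \cite{PT}. To a monoidal dg-category $\C$ they attach a graded module $TC^\bullet(\C)$ with an operator $d$. It consists of the internal differential, the Hochschild differential $d_0$, the Davydov--Yetter differential $d_1$, and terms $d_2,d_3,\ldots$ given by sums over admissible paths in associahedra. Their main result is that $d^2=0$. As they explain, this settles a conjecture of Shrestha \cite{Shr}. Their proof expands the compositions $d_md_n$ and matches the terms in six stages, using a lemma on the boundaries of admissible paths that rests on the incidence of faces of the associahedron. The signs in the general term $d_i$ are left unspecified.

The purpose of this note is to give a shorter proof of the same statement (theorem \ref{thm_main}), which also produces the signs. We solve the equation $d^2=0$ first, and look at the terms of the solution afterwards. Sequences of bracketings form a dg-ring, on which there is a cone operator $h$ that appends the rightmost bracketing. Let $\tau_1$ be the alternating sum of the ways to erase a bar. The recursion
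$$
\tau=\tau_1-h(\tau^2)
$$
gives $\partial\tau+\tau^2=0$ for formal reasons, the only input being the remark about two bars made above. The element $\tau$ therefore defines a differential on $TC^\bullet(\C)$. Now $h$ kills every sequence that already ends at the apex of the cone, and what is left of the recursion is the definition of an admissible path. We never have to compute the boundary of such a path, or to match the terms of different compositions $d_md_n$.
\end{npar}

\begin{npar}
The ingredients have a history. Building higher differentials recursively from a contracting homotopy is a standard device, which goes back at least to Wall \cite{Wal}. The closest use of this kind of argument is by Markl and Shnider \cite{MS}, who obtain the higher terms of the deformation differential of a quasi-bialgebra with the help of associahedra. Admissible paths are the top simplices of Loday's triangulation of the associahedron \cite{Lo1}, which is defined by iterated cones, and our dg-ring is a variant of his operad of simplicial chains with shuffle composition \cite{Lo2}. Dinh Van and Lowen \cite{DL} use shuffles with paths of structure isomorphisms to define higher differentials for prestacks. Panero and Shoikhet \cite{PS} treat monoidal categories by a different complex, in which the cochains are restricted and no higher terms occur.

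We do not use the results of these papers. The proof relies only on Mac Lane's coherence theorem and on the two basic identities for the shuffle product, which are stated below.
\end{npar}

\begin{npar}
Section \ref{sec_main} contains the definition of $d$ and the proof. In section \ref{sec_signs} we read off the signs and write out the first terms.
\end{npar}

\section{The differential for a monoidal dg-category}
\label{sec_main}

Fix a commutative ring $R$, a small dg-category $\C$ over $R$ and a dg-functor $\otimes\colon\C\otimes_R\C\to\C$. Let $a\colon(X\otimes Y)\otimes Z\to X\otimes(Y\otimes Z)$ be a natural isomorphism, closed of degree zero, which satisfies the pentagon identity. No unit is needed.

By the coherence theorem \cite{Mac}, all the ways of passing from one bracketing of a word $x_0\cdots x_n$ to another by means of $a^{\pm1}$ give the same natural isomorphism. We call it \emph{canonical}. We omit brackets and canonical isomorphisms in the \emph{values} of cochains, but never in their \emph{arguments}. Each term of our formulas contains every graded symbol exactly once, and the Koszul sign of the order in which these symbols appear is understood. All other signs are written out.

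\subsection{Definition of the complex.}

A \emph{rectangle} $f$ of size $(p,q)$, where $p,q\ge0$, consists of $p+1$ rows of $q$ composable arrows of $\C$. We write its columns as
$$
X_0\xrightarrow{\ f_1\ }X_1\longrightarrow\cdots\xrightarrow{\ f_q\ }X_q,
$$
where each $X_c$ is a $(p+1)$-tuple of objects. Composing along the rows and tensoring along the columns gives an arrow $\bar f\colon\bigotimes X_0\to\bigotimes X_q$, which is the identity if $q=0$. Let $C^{pq}$ be the complex of graded $R$-multilinear functions
$$
f\ \longmapsto\ \phi(f)\in\Hom_\C\bigl(\textstyle\bigotimes X_0,\bigotimes X_q\bigr)
$$
that are \emph{reduced}, which means that $\phi(f)=0$ whenever some column of $f$ consists of identities. Denote by $\delta$ its internal differential multiplied by $(-1)^{p+q}$, and put $TC^n=\bigoplus_{p+q+k=n}(C^{pq})^k$.

\begin{npar}
A \emph{shuffle} of two sequences $x=(x_0,\ldots,x_k)$ and $y=(y_0,\ldots,y_l)$ is a sequence $S$ of pairs leading from $(x_0,y_0)$ to $(x_k,y_l)$, in which each step raises one of the two indices by one. Its sign is $(-1)^N$, where $N$ counts the pairs formed by a $y$-step and a later $x$-step. Put
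$$
x\times y=\sum_S\sgn(S)\,S,\qquad bx=\sum_{s=0}^k(-1)^s(x_0,\ldots,\widehat{x_s},\ldots,x_k),
$$
with $bx=0$ for $k=0$. The classical identities of Eilenberg and Mac Lane \cite[\S5]{EM} are
\begin{equation}
\label{eq_shuffle}
(x\times y)\times z=x\times(y\times z),\qquad b(x\times y)=bx\times y+(-1)^kx\times by.
\end{equation}
A sequence is \emph{degenerate} if two consecutive terms are equal. If $x$ or $y$ is degenerate, then so are all their shuffles.
\end{npar}

\begin{npar}
\label{par_admissible}
For $i\ge1$ let $A_{i-1}$ be the set of bracketings of $x_0\cdots x_i$, that is, of vertices of the associahedron of dimension $i-1$. The bracketing $x_0(x_1(\cdots x_i))$ is called \emph{terminal}. Let $i=m+n$ with $m,n\ge1$, and let $0\le l\le m$. Substituting a bracketing from $A_{n-1}$ for the letter $x_l$ of a bracketing from $A_{m-1}$ gives an embedding
$$
\circ_l\colon A_{m-1}\times A_{n-1}\to A_{i-1}.
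$$
The images are the facets, and those with $l<m$ are the ones that miss the terminal vertex.

The \emph{admissible paths} of \cite{PT} are defined by induction. The only one in $A_0$ is its single point. For $i\ge2$, choose $m,n$ and $l<m$ as above, admissible paths $Q'$ in $A_{m-1}$ and $Q''$ in $A_{n-1}$, and a shuffle $S$ of $Q'$ and $Q''$. Then $\circ_l(S)$, followed by the terminal vertex, is an admissible path $Q$ in $A_{i-1}$. Different choices give different paths, because the next to last vertex of $Q$ determines $m$, $n$ and $l$.
\end{npar}

\begin{npar}
For $\phi\in C^{pq}$, the cochain $d_0\phi\in C^{p,q+1}$ is given in terms of columns by
$$
(-1)^p(d_0\phi)(f)=\phi(f_2,\ldots,f_{q+1})\circ\bar f_1+\sum_{s=1}^q(-1)^s\phi(\ldots,f_{s+1}f_s,\ldots)+(-1)^{q+1}\bar f_{q+1}\circ\phi(f_1,\ldots,f_q).
$$
The cochain $d_1\phi\in C^{p+1,q}$ is given on a rectangle $g$ with rows $g_0,\ldots,g_{p+1}$ by
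$$
(d_1\phi)(g)=\bar g_0\otimes\phi(g_1|\cdots|g_{p+1})+\sum_{j=1}^{p+1}(-1)^j\phi(\cdots|g_{j-1}\otimes g_j|\cdots)+(-1)^{p}\phi(g_0|\cdots|g_p)\otimes\bar g_{p+1}.
$$
For $i\ge2$ the map $d_i\colon C^{p,q+i-1}\to C^{p+i,q}$ has the form
\begin{equation}
\label{eq_di}
(d_i\phi)(f)=\sum_{j=0}^p\ \sum_Q\ \sum_P\ \pm\,\phi(P_j(f)).
\end{equation}
Here $Q$ runs over the admissible paths in $A_{i-1}$, and $P$ over the shuffles of $Q$ and $(0,\ldots,q)$. The rectangle $P_j(f)$ has one column for each step of $P$. A step from $(t,c-1)$ to $(t,c)$ gives the column $f_c$, with its entries $j,\ldots,j+i$ tensored according to $t$. A step from $(t,c)$ to $(t',c)$ gives the column with the canonical isomorphism $t\to t'$ of the entries $j,\ldots,j+i$ of $X_c$ in row $j$, and with identities in the other rows.
\end{npar}

\begin{theorem}[Pimenov--Toledo]
\label{thm_main}
There is a choice of signs in \eqref{eq_di}, independent of $R$ and $\C$, for which $d=\delta+\sum_{i\ge0}d_i$ makes $TC^\bullet$ a complex.
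\end{theorem}

The signs are listed in proposition \ref{prop_signs}.

\subsection{Proof of the theorem.}

\step{a) The ring of paths.}
Let $0\le p\le r$. A \emph{forest} of type $r\to p$ is obtained from $|x_0|x_1|\cdots|x_r|$ by erasing $r-p$ of the $r+2$ bars, and bracketing each of the $p+1$ \emph{words} enclosed between consecutive remaining bars. Letters outside the outermost remaining bars are called \emph{idle} and carry no brackets. The \emph{shape} of a forest is what is left when the brackets are forgotten. In each shape there is one \emph{terminal} forest $\omega$, all of whose words have the terminal bracketing.

Given $F\colon r\to m$ and $G\colon m\to p$, we get a forest $GF\colon r\to p$ by substituting the words of $F$ for the letters of $G$. The idle letters of $F$ stay idle, and a word substituted for an idle letter becomes idle. For instance,
$$
G=x_0\,|\,x_1x_2\,|\,,\qquad F=|\,x_0x_1\,|\,x_2x_3\,|\,x_4\,|\,x_5,\qquad GF=x_0x_1\,|\,(x_2x_3)x_4\,|\,x_5 .
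$$
This composition is associative. The forests with no erased bars are its units, denoted by $1$.

A \emph{path} of length $k$ and type $r\to p$ is any sequence $\sigma=(F_0,\ldots,F_k)$ of forests of that type with a common shape. Its degree is $r-p-k$. Let $\Lambda^n$ be the group of formal integer combinations of paths of degree $n$, with degenerate paths set to zero. Infinite sums are allowed; they contain finitely many paths of each type. Put $\partial\sigma=(-1)^pb\sigma$. Define the product $\sigma\sigma'$ by applying $(G,F)\mapsto GF$ to $\sigma\times\sigma'$, and let it be zero if the types do not compose. By \eqref{eq_shuffle} the product is associative and
$$
\partial(\sigma\sigma')=(\partial\sigma)\sigma'+(-1)^{\deg\sigma}\sigma\,\partial\sigma' .
$$
Thus $\Lambda$ is a dg-ring. Define the cone operator on it by
$$
h(F_0,\ldots,F_k)=(-1)^{p+k+1}(F_0,\ldots,F_k,\omega).
$$
Directly from the formula for $b$ we get
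\begin{equation}
\label{eq_cone}
(\partial h+h\partial)\sigma=
\begin{cases}
\sigma,&k>0,\\
\sigma-(\omega),&k=0.
\end{cases}
\end{equation}

\step{b) The recursion.}
For $r\ge1$ and $0\le j\le r+1$, let $e_j\colon r\to r-1$ be the forest in which only the bar number $j$ is erased. Put
\begin{equation}
\label{eq_tau}
\tau_1=\sum_{r\ge1}\sum_{j=0}^{r+1}(-1)^j(e_j),\qquad
z_i=\sum_{m=1}^{i-1}\tau_m\tau_{i-m},\qquad
\tau_i=-h(z_i)\quad(i\ge2).
\end{equation}
The paths in $\tau_i$ have $i$ erased bars and length $i-1$, so $\tau=\sum_i\tau_i$ belongs to $\Lambda^1$.

\begin{lemma}
\label{lem_mc}
We have $\partial\tau+\tau^2=0$.
\end{lemma}

\begin{proof}
We show by induction that $\partial\tau_i=-z_i$. For $i=1$ both sides vanish. For $i\ge2$ the inductive assumption and associativity give
$$
\partial z_i=\sum_{m+n=i}(-z_m\tau_n+\tau_mz_n)=0 .
$$
If $i>2$, the paths in $z_i$ have positive length, and \eqref{eq_cone} gives $\partial hz_i=z_i$, as required. In $z_2$, the shape with erased bars $j<k$ occurs twice, as $e_je_k$ and as $e_{k-1}e_j$, with opposite signs. So the terms $(\omega)$ in \eqref{eq_cone} cancel, and $\partial hz_2=z_2$ as well.
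\end{proof}

\step{c) From paths to cochains.}
Fix $r,q\ge0$. A \emph{marked path} is a sequence
$$
\gamma=\bigl((F_0,c_0),\ldots,(F_k,c_k)\bigr),\qquad 0\le c_0\le\cdots\le c_k\le q,
$$
where the $F_s$ are forests of one shape, of type $r\to p$ for some $p$. Modulo the degenerate ones, marked paths span a left dg-module $M_{rq}$ over $\Lambda$. The formulas are those of step (a), with $G(F,c)=(GF,c)$. By lemma \ref{lem_mc}, the operator $D\gamma=\partial\gamma+\tau\gamma$ satisfies
$$
D^2\gamma=(\partial\tau+\tau^2)\gamma=0 .
$$

A forest acts on tuples of objects or arrows: it discards the idle entries and tensors the others as its words prescribe. So $\gamma$ turns a rectangle $f$ of size $(r,q)$ into a rectangle $\gamma(f)$ of size $(p,k)$, with objects $F_s(X_{c_s})$ and columns
$$
F_{s-1}(X_{c_{s-1}})\xrightarrow{\ \text{canonical}\ }F_s(X_{c_{s-1}})\xrightarrow{\ F_s(f_{c_s}\cdots f_{c_{s-1}+1})\ }F_s(X_{c_s}).
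$$
Cut $f$ into five blocks
$$
\begin{array}{|c|c|c|}
\hline
\multicolumn{3}{|c|}{f'}\\ \hline
\ f_-\ &\quad f_\gamma\quad&\ f_+\ \\ \hline
\multicolumn{3}{|c|}{f''}\\ \hline
\end{array}
$$
where $f'$ and $f''$ are the idle rows, if any, and $f_\gamma$ is the part of the other rows between $X_{c_0}$ and $X_{c_k}$. For $\phi\in C^{pk}$, insert $\phi(\gamma(f))$ in place of the middle block:
\begin{equation}
\label{eq_pairing}
\langle\phi,\gamma\rangle_f=\bar f'\otimes\bigl(\bar f_+\circ\phi(\gamma(f))\circ\bar f_-\bigr)\otimes\bar f''.
\end{equation}
For cochains of other bidegrees put $\langle\phi,\gamma\rangle_f=0$. Since $\phi$ is reduced, \eqref{eq_pairing} vanishes for degenerate $\gamma$, so this is a pairing of $TC^\bullet$ with $M_{rq}$. Let $\iota=((1,0),\ldots,(1,q))\in M_{rq}$, and define an operator $D^*$ by
$$
(D^*\phi)(f)=\langle\phi,D\iota\rangle_f
$$
for rectangles $f$ of all sizes. It raises the sum of the two indices of $C^{pq}$ by one.

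\begin{lemma}
\label{lem_adjoint}
The cochain $D^*\phi$ is reduced, and $\langle D^*\phi,\gamma\rangle_f=\langle\phi,D\gamma\rangle_f$ for every marked path $\gamma$.
\end{lemma}

\begin{proof}
Suppose that $f_c$ consists of identities. A marked path with a step from $(F,c-1)$ to $(F,c)$ then pairs to zero with $\phi$. Every term of $D\iota$ has such a step, except for the two terms of $\partial\iota$ that omit $(1,c-1)$ or $(1,c)$. These give equal values with opposite signs, so $D^*\phi$ is reduced.

Now let $\gamma$ be as above and put $g=\gamma(f)$. The rule $(G,s)\mapsto(GF_s,c_s)$ defines a map $\gamma_*\colon M_{pk}\to M_{rq}$. It commutes with $\partial$ and with the action of $\Lambda$, and it sends $\iota$ to $\gamma$. Hence $\gamma_*D\iota=D\gamma$, and it suffices to show that for every marked path $\beta\in M_{pk}$
\begin{equation}
\label{eq_twice}
\bar f'\otimes\bigl(\bar f_+\circ\langle\phi,\beta\rangle_g\circ\bar f_-\bigr)\otimes\bar f''=\langle\phi,\gamma_*\beta\rangle_f .
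\end{equation}
The arguments of $\phi$ on the two sides are $\beta(g)$ and $(\gamma_*\beta)(f)$. They are equal: in each column of $\beta(g)$, naturality moves all the canonical isomorphisms to the beginning, and coherence merges them into one. Outside the argument of $\phi$, canonical isomorphisms are omitted. There each entry of $g$ is just the product of a block of $f$. These blocks tile $f_\gamma$, and those belonging to $g_\beta$ tile $f_{\gamma_*\beta}$. So, by the interchange law for $\otimes$ and $\circ$, both sides of \eqref{eq_twice} are the product $\bar f$ with the block $f_{\gamma_*\beta}$ replaced by $\phi(\beta(g))$.
\end{proof}

It follows that
$$
(D^*D^*\phi)(f)=\langle D^*\phi,D\iota\rangle_f=\langle\phi,D^2\iota\rangle_f=0 .
$$
The operator $D^*$ is built from composition, the tensor product and closed arrows of degree zero, so it commutes with the internal differentials. As it raises $p+q$ by one, it anticommutes with $\delta$. Therefore $(\delta+D^*)^2=0$.

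\step{d) The terms of the solution.}
It remains to see that $D^*=\sum_id_i$. By \eqref{eq_pairing}, the expressions $\langle\phi,\partial\iota\rangle_f$ and $\langle\phi,\tau_1\iota\rangle_f$ are, term by term, $(d_0\phi)(f)$ and $(d_1\phi)(f)$.

For an admissible path $Q$ in $A_{i-1}$ and $0\le j\le p$, let $Q_{p,j}$ be the path of shape
$$
|\,x_0\,|\cdots|\,x_{j-1}\,|\,x_j\cdots x_{j+i}\,|\,x_{j+i+1}\,|\cdots|\,x_{p+i}\,|
$$
whose long word runs through the bracketings in $Q$. Then
\begin{equation}
\label{eq_Q}
\langle\phi,Q_{p,j}\,\iota\rangle_f=\sum_P\sgn(P)\,\phi(P_j(f)),
\end{equation}
with $P$ as in \eqref{eq_di}. So the next lemma completes the proof of theorem \ref{thm_main}.

\begin{lemma}
\label{lem_paths}
For $i\ge2$ we have $\tau_i=\sum\pm\,Q_{p,j}$, where the sum is over all $0\le j\le p$ and all admissible paths $Q$ in $A_{i-1}$.
\end{lemma}

\begin{proof}
The same formula holds for $\tau_1$, apart from the forests $e_0$ and $e_{r+1}$, all of whose words are single letters. We proceed by induction. Take composable paths $\sigma$ in $\tau_m$ and $\sigma'$ in $\tau_n$, with $m+n=i$. Their last forests $G$ and $F$ are terminal, and each has at most one word of more than one letter.

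All the paths in $\sigma\sigma'$ end at $GF$. If $GF$ is terminal, their cones are degenerate and $h(\sigma\sigma')=0$. But $GF$ fails to be terminal only when the long word of $F$ is substituted for a letter of the long word of $G$ other than the last one. This means that $\sigma=Q'_{p,j}$ and $\sigma'=Q''_{p+m,j+l}$ with $0\le l<m$. In that case
\begin{equation}
\label{eq_step}
-h\bigl(Q'_{p,j}\,Q''_{p+m,j+l}\bigr)=(-1)^{p+i}\sum_S\sgn(S)\,Q_{p,j},
\end{equation}
where $S$ runs over the shuffles of $Q'$ and $Q''$, and $Q$ is $\circ_l(S)$ followed by the terminal vertex. By the definition in \ref{par_admissible}, each admissible path arises in this way exactly once.
\end{proof}

\section{Signs and examples}
\label{sec_signs}

\subsection{Explicit signs.}

Define the sign of an admissible path by induction. For the point $A_0$ it is $-1$. For $Q$ built from $Q'$, $Q''$ and $S$ as in \ref{par_admissible}, put
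$$
\varepsilon(Q)=(-1)^{n(m+l+1)}\sgn(S)\,\varepsilon(Q')\,\varepsilon(Q'').
$$

\begin{proposition}
\label{prop_signs}
Theorem \ref{thm_main} holds with the sign $(-1)^{p(i-1)+ij}\,\varepsilon(Q)\sgn(P)$ in front of $\phi(P_j(f))$ in \eqref{eq_di}.
\end{proposition}

\begin{proof}
By \eqref{eq_Q}, we need the coefficient of $Q_{p,j}$ in $\tau_i$ to be $(-1)^{p(i-1)+ij}\varepsilon(Q)$. For $i=1$ this holds because $Q_{p,j}=(e_{j+1})$. The inductive step follows from \eqref{eq_step} and the equality
$$
(p+i)+\bigl(p(m-1)+mj\bigr)+\bigl((p+m)(n-1)+n(j+l)\bigr)=p(i-1)+ij+n(m+l+1),
$$
valid for $i=m+n$.
\end{proof}

\subsection{Associator and pentagon.}

\begin{example}
Let $t_0=(x_0x_1)x_2$ and $t_1=x_0(x_1x_2)$. In the shape $|x_0x_1x_2|$ we have $z_2=(t_0)-(t_1)$. The cone kills $(t_1)$, so $\tau_2=(t_0,t_1)$. For $\phi\in C^{01}$ this gives $(d_2\phi)_{X,Y,Z}=\phi(a_{X,Y,Z})$.
\end{example}

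\begin{example}
Name the vertices of the pentagon as follows:
\begin{gather*}
v_0=((x_0x_1)x_2)x_3,\qquad v_1=(x_0x_1)(x_2x_3),\qquad v_2=(x_0(x_1x_2))x_3,\\
v_3=x_0((x_1x_2)x_3),\qquad v_4=x_0(x_1(x_2x_3)).
\end{gather*}
In the shape $|x_0x_1x_2x_3|$ the recursion \eqref{eq_tau} produces the boundary of the pentagon,
$$
z_3=(v_0,v_2)+(v_2,v_3)+(v_3,v_4)-(v_1,v_4)-(v_0,v_1).
$$
The cone kills the two edges that end at $v_4$, and leaves
$$
\tau_3=(v_0,v_1,v_4)-(v_2,v_3,v_4)-(v_0,v_2,v_4).
$$
These are the three terms, with their signs, of the map $d_3\colon C^{02}\to C^{30}$ written out in \cite{PT}.
\end{example}

\begin{thebibliography}{WWW}
\addcontentsline{toc}{section}{References}
\bibitem[CY]{CY} L. Crane, D. N. Yetter. {\em Deformations of (bi)tensor categories.} Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. {\bf 39} (1998). arXiv:q-alg/9612011.
\bibitem[Dav]{Dav} A. Davydov. {\em Twisting of monoidal structures.} arXiv:q-alg/9703001.
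\bibitem[DL]{DL} H. Dinh Van, W. Lowen. {\em The Gerstenhaber--Schack complex for prestacks.} Adv. Math. {\bf 330} (2018). arXiv:1508.03792.
\bibitem[EM]{EM} S. Eilenberg, S. Mac Lane. {\em On the groups $H(\Pi,n)$, I.} Ann. of Math. {\bf 58} (1953), pp. 55--106.
\bibitem[Lo1]{Lo1} J.-L. Loday. {\em Parking functions and triangulation of the associahedron.} arXiv:math/0510380.
\bibitem[Lo2]{Lo2} J.-L. Loday. {\em The diagonal of the Stasheff polytope.} arXiv:0710.0572.
\bibitem[Mac]{Mac} S. Mac Lane. {\em Natural associativity and commutativity.} Rice Univ. Studies {\bf 49} (1963), no. 4, pp. 28--46.
\bibitem[MS]{MS} M. Markl, S. Shnider. {\em Drinfel'd algebra deformations, homotopy comodules and the associahedra.} Trans. Amer. Math. Soc. {\bf 348} (1996). arXiv:hep-th/9407138.
\bibitem[PS]{PS} P. Panero, B. Shoikhet. {\em The category $\Theta_2$, derived modifications, and deformation theory of monoidal categories.} arXiv:2210.01664.
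\bibitem[PT]{PT} S. Pimenov, A. Toledo. {\em Tensor-Hochschild complex.} arXiv:2505.14545.
\bibitem[Shr]{Shr} T. Shrestha. {\em Algebraic deformation of a monoidal category.} PhD thesis, Kansas State University (2010).
\bibitem[Wal]{Wal} C. T. C. Wall. {\em Resolutions for extensions of groups.} Proc. Cambridge Philos. Soc. {\bf 57} (1961), pp. 251--255.
\end{thebibliography}

\end{document}
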